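# The critical checking probability in a cumulative knowledge process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cumulative knowledge process of Ben-Eliezer, Mikulincer, Mossel and Sudan, a preferential attachment tree grows from an erroneous root, and each new node checks its $k$ nearest ancestors with probability $p$. The error was known to survive for $p\le 1/4$ and to be eliminated for $p\ge 6/7$, $k\ge5$, and the critical value $p_c(k)$ was left open. We prove that $p_c(\infty)=\cos^2\theta=0.42534\ldots$, where $\theta\tan\theta=1$, and that $p_c(k)-p_c(\infty)=e^{O(k)}/k!$. In particular $0.4253<p_c(k)\le0.4255$ for every $k\geq 8$. The error is eliminated at criticality, and three is the least depth at which it can be eliminated with $p<1$. The same constant governs the model with recurring errors when errors are rare and checks are deep.

## 1. Introduction

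Ben-Eliezer, Mikulincer, Mossel and Sudan [4] proposed a model of how errors spread through a body of knowledge, such as a scientific literature or a software library. Each new unit of knowledge builds on an older one, chosen by preferential attachment, and is false if anything it rests on is false. With probability $p$ the new unit checks the last $k$ units on which it depends. If it meets an error or a retraction, the chain it has inspected is retracted. Other descendants of the error are not informed, and they continue to attract new work. The question is how much checking is needed to retract all the consequences of an error.

For a single error, it is proved in [4] (we quote the revised arXiv version) that

- the error survives if $p\le1/4$, for $2\le k\le\infty$;
- the error is eliminated if $p\ge 6/7$ and $k\ge5$;
- the error survives for every $p<1$ if $k=2$.

That paper leaves open the range $1/4<p<6/7$ and asks for the critical probability. Brandenberger, Marcussen, Mossel and Sudan [5] proved that elimination is monotone in $p$ and $k$, and extended the theory to other attachment rules and to networks in which nodes have several parents. For some of these networks they showed that depth three suffices, but that result does not cover trees. They too list the location of the transition as an open problem.

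Our main aim is to locate the transition. We find it exactly for $k=\infty$ and to within $1/(k-2)!$ for finite $k$, and we show that the critical process dies out. We also settle the case of depth three. The proofs construct all the processes on one randomly growing tree, in which every node founds a clone that is independent of whether the node itself was accepted. This reduces survival to a question about means.

Section 2 defines the model, and Section 3 gives a necessary and sufficient condition for survival. Sections 4 and 5 treat unbounded and finite depth, Section 6 allows recurring errors, and Section 7 discusses the results. The proofs are collected in Section 8. Appendix A covers other attachment rules.

## 2. Single-error model

Fix $p\in(0,1]$ and $k\in\{2,3,\ldots,\infty\}$, and write $q=1-p$. The state is a finite rooted tree whose nodes are *active* or *retracted*. Initially there is one node, which is active and *faulty*. (These are the labels PT, PF and CF of [4], where this model is called the $(p,k)$-simple CKP.) For an active node $u$, let $d_u$ be one plus its number of active children. A step has two parts.

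1. An active node $u$ is chosen with probability proportional to $d_u$, and receives a new child $w$.
2. With probability $p$, the node $w$ inspects itself and then its $k$ nearest ancestors in order, stopping at the first node that is faulty or retracted. If there is such a node, the whole path from $w$ to it is retracted. In all other cases $w$ becomes active.

The process stops when no active node remains. The error is *eliminated* if this happens almost surely, and *survives* otherwise.

The active nodes form a forest. The *depth* of an active node is its distance to the root of its component. We give each active node $u$ a set of $d_u$ *slots*, so that a step chooses a slot uniformly at random. A slot has the depth of its node, and a tree with $n$ nodes has $2n-1$ slots.

Once the faulty node has been retracted, a check succeeds exactly when the chosen slot has depth at most $k-2$. Such slots are called *visible*, and the others *hidden*. To have this rule in force from the outset, we use the *standard start*: one active, non-faulty node whose parent is retracted. Lemma 8.1 shows that this does not affect survival. The starting node forms generation $0$.

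## 3. Phase transition

Let $Z_n$ be the number of nodes of generation $n$ that are ever active, and put $m_n(p,k)=\mathbb E[Z_n]$. The sequence $(Z_n)$ is not a Galton–Watson process, since a node's descendants can end its life. Nevertheless the means decide survival.

**Theorem 3.1** (Survival criterion). *The error survives if and only if $m_n(p,k)>1$ for some $n$.*

**Corollary 3.2** (Critical probability). *There is a number $p_c(k)\in[0,1]$, non-increasing in $k$, such that the error survives if and only if $p<p_c(k)$. In particular it is eliminated at $p=p_c(k)$.*

The monotonicity here is due to [5]. The statement at criticality is new.

## 4. Unbounded checking depth

Define
$$
m(p)=\sum_{n\ge1}\frac{(2n-2)!!}{(2n-1)!!}\,q^n=\sqrt{\frac qp}\,\arcsin\sqrt q. \tag{1}
$$
Let $\theta=0.860333\ldots$ be the root of $\theta\tan\theta=1$ in $(0,\pi/2)$, and put
$$
p_*=\cos^2\theta=0.42534\ldots
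$$
The function $m$ is strictly decreasing, and $m(p_*)=1$.

**Theorem 4.1** (Exact threshold). *We have $m_n(p,\infty)=m(p)^n$. Hence $p_c(\infty)=p_*$.*

It follows that the error survives for $p<p_*$, however deep the checks are.

## 5. Finite checking depth

The cost of limiting the depth is positive, but factorially small.

**Theorem 5.1** (Dependence on depth). *For every finite $k\ge2$,*
$$
\frac{1}{5\cdot4^k\,(k+1)!}<p_c(k)-p_*\le\frac1{(k-2)!}.
$$

For small $k$ the same argument gives better upper bounds.

**Proposition 5.2** (Small depths). *We have*
$$
p_c(4)\le0.72,\quad p_c(5)\le0.52,\quad p_c(6)\le0.44,\quad p_c(7)\le0.427,\quad p_c(8)\le0.4255.
$$

Depth three needs a separate argument.

**Theorem 5.3** (Depth three). *We have $p_c(3)\le12/13$.*

Since $p_c(2)=1$ by [4], we conclude that $p_c(k)<1$ if and only if $k\ge3$.

## 6. Recurring errors

In the general model of [4], the initial node is not faulty, and each new node is faulty independently with probability $\varepsilon$. Steps are otherwise as in Section 2. In particular, a faulty new node that performs a check retracts only itself. Errors *survive* if, with positive probability, the subtree of some faulty node contains an active node at all times after its creation. Otherwise they are *eliminated*.

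**Theorem 6.1** (Small error limit). *Let $\varepsilon,p\in(0,1)$.*

1. *If $(1-\varepsilon)(1-p)>1-p_*$, then errors survive for every $k$.*
2. *If $k_0\ge8$ and $p\geq p_*+1/(k_0-2)!$, then there is $\varepsilon_0>0$ such that errors are eliminated for all $\varepsilon\le\varepsilon_0$ and all $k_0\le k\le\infty$.*

Thus sufficiently rare errors survive checks of any depth when $p<p_*$, and are eliminated by checks of bounded depth when $p>p_*$.

## 7. Discussion

The results separate the roles of the two checking parameters. No depth compensates for a checking frequency below about $42.5\%$. On the other hand, replacing checks of depth eight by complete checks lowers the required frequency by less than $0.0002$.

The elimination results of [4, 5] rest on a potential that weights nodes exponentially in their depth. We use a potential of that kind too, but only as a correction. Our main term is the expected number of children that the present nodes would still have under complete checks. This term is a martingale at $(p,k)=(p_*,\infty)$, which is why the bounds close up as $k$ grows.

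Two related models deserve mention. In the birth-and-assassination process [1], removal also proceeds from the root downwards, but it is not triggered by descendants. In the contact tracing model of [3], whole clusters of a growing tree are removed, and the analysis uses a splitting property of random recursive trees. We use the analogous property of preferential attachment trees for depth three.

We do not obtain a closed form for $p_c(k)$ when $3\le k<\infty$, and the upper bounds for $k=3,4$ are unlikely to be close to the truth. The threshold at fixed $\varepsilon>0$ and the thresholds for the networks of [5] also remain open.

## 8. Proofs

### Proofs for Section 3

We use the standard continuous-time embedding of preferential attachment [2, 7]. The *free tree* starts from a root at time $0$, and each node with $i$ children gives birth at rate $i+1$, independently of other nodes. Nodes carry Ulam–Harris labels. The total rate is $2n-1$ when there are $n$ nodes, so there is no explosion. Each non-root node has an independent uniform variable on $[0,1]$, and is *marked* if this variable is at most $p$.

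Define a growing set $D$ of *dead* nodes, initially empty. When a node $w$ is born, it is *rejected* if

- its parent is dead, or
- it is marked, and its $k$th ancestor is dead or does not exist.

For $k=\infty$ the $k$th ancestor never exists. When $w$ is rejected, $w$ and all its ancestors are added to $D$. Nodes that are born and not dead are active.

The set $D$ is closed under taking ancestors. So all children of an active node $u$ are active, and $u$ gives birth at rate $d_u$. A marked child of $u$ is rejected exactly when $u$ has depth at most $k-2$. Hence the active forest, observed at births to active nodes, is the process of Section 2 with the standard start.

Let $A$ be the set of nodes that are not rejected, including the root. It is a tree with generation sizes $Z_n$. For a node $v$, define the *clone* $A^v$ by applying the same construction to the free subtree of $v$, with $v$ as root.

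Clones of distinct nodes in the same generation are independent copies of $A$. Moreover $A^v$ is independent of the event $\{v\in A\}$, which is decided before any descendant of $v$ is born.

**Lemma 8.1.**

1. *The set $A$ is non-increasing in $p$ and in $k$.*
2. *If $v\in A$, then $A^v\subset A$. If also $k=\infty$, then $A^v$ is the whole subtree of $A$ rooted at $v$.*
3. *Almost surely, $A$ is locally finite, and the process runs forever if and only if $Z_n\ge1$ for all $n$.*
4. *The error survives from the standard start if and only if it survives from the original start.*

*Proof.* The rejection rule is monotone in the dead set, in the set of marks and in $k$. Part 1 follows by induction over births.

Suppose that $v\in A$. Nodes in the subtree of $v$ can die only at births of strict descendants of $v$. By induction over these births, any such node rejected in the construction of $A$ is also rejected in that of $A^v$, because ancestors above $v$ count as non-existent in the latter. For $k=\infty$ the two rules coincide. This gives part 2.

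Once the parent of $u$ is dead, or if $u$ is the root, the next marked child of $u$ is rejected, since $k\ge2$. By induction on the generation, every node dies in finite time, and so has finitely many children in $A$. The process therefore runs forever exactly when $A$ is infinite, and part 3 follows.

The original start corresponds to also rejecting marked nodes whose $k$th ancestor is the root, which can only shrink $A$. Conversely, for $p<1$ the original start leads to the standard start in two steps with probability $2pq/3>0$. For $p=1$ both stop at the first step. ∎

*Proof of Theorem 3.1.* Suppose that $m_n>1$. Choose a finite set $S$ of nodes of generation $n$ with $c=\sum_{v\in S}\mathbb P[v\in A]>1$, and put $s=2(c-1)/|S|^2\in(0,1)$. We show by induction that $\mathbb P[Z_{rn}\ge1]\ge s$ for all $r\geq0$. The case $r=0$ is trivial.

Assume the bound for $r$. For $v\in S$, take the event that $A^v$ reaches $rn$ generations below $v$, and thin it with an independent coin to obtain an event $E_v$ of probability exactly $s$. The $E_v$ are independent, and each $E_v$ is independent of $\{v\in A\}$. By Lemma 8.1 and Bonferroni's inequality,
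$$
\mathbb P[Z_{(r+1)n}\ge1]\ge\mathbb P\Big[\bigcup_{v\in S}\big(\{v\in A\}\cap E_v\big)\Big]\ge cs-\frac{|S|^2s^2}2=s.
$$
So the error survives.

Conversely, suppose that the error survives. Let $Y_n\le Z_n$ count the nodes of generation $n$ with infinitely many descendants in $A$. By local finiteness, $Y_n$ increases to a limit $Y$.

Fix $M$. With positive probability the first $M$ births are unmarked children of the root. Given this, their clones are independent copies of $A$, by lack of memory. Hence $\delta_M:=\mathbb P[Y\ge M]>0$.

Whenever a node joins $A$, its clone is a copy of $A$ independent of the past. So at each such time the conditional probability of $\{Y\ge M\}$ is at least $\delta_M$. On $\{|A|=\infty\}$ these times tend to infinity, and Lévy's zero–one law gives $Y\ge M$ almost surely on this event. As $M$ is arbitrary, $\mathbb P[Y=\infty]>0$. Therefore $m_n\ge\mathbb E[Y_n]\to\infty$. ∎

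*Proof of Corollary 3.2.* Given the free tree, the event $\{v\in A\}$ depends on finitely many marks. By dominated convergence its probability is continuous in $p$, so $m_n(p,k)$ is lower semicontinuous in $p$. By Theorem 3.1, the set of $p$ for which the error survives is open in $(0,1]$. It does not contain $1$, and Lemma 8.1 supplies the monotonicity. ∎

### Proofs for Section 4

*Proof of Theorem 4.1.* Let $k=\infty$. By part 2 of Lemma 8.1 and the independence of $A^v$ and $\{v\in A\}$, summing over the first generation gives $m_{n+1}=m_1m_n$.

The root dies at the first marked birth anywhere in the free tree. Hence
$$
m_1=\sum_{n\ge1}q^n\pi_n, \tag{2}
$$
where $\pi_n$ is the probability that the $n$th birth is a child of the root.

When the free tree grows from $n$ to $n+1$ nodes, the expected number of slots at the root is multiplied by $2n/(2n-1)$. Dividing this expected number by $2n-1$ gives $\pi_n=(2n-2)!!/(2n-1)!!$. So $m_1=m(p)$, and the closed form in (1) is the Taylor series of $x\arcsin(x)/\sqrt{1-x^2}$ at $x=\sqrt q$. Now apply Theorem 3.1. ∎

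### Proofs for Section 5

*Proof of the lower bound in Theorem 5.1.* Consider the following event. The first $k$ births form a path from the root, only the last of them is marked, and the next birth is an unmarked child of the root. Its probability is $2pq^k/(2k+1)!!$. On this event the last child belongs to $A$ with depth $k$, but not with depth $\infty$. By part 1 of Lemma 8.1,
$$
m_1(p,k)\ge m(p)+\frac{2pq^k}{(2k+1)!!}.
$$

Take $p=p_*+\delta$ with $\delta=1/(5\cdot4^k(k+1)!)$, so that $0.425<p<1/2$. Since $(2k+1)!!\le2^k(k+1)!$, the last term exceeds $4\delta$. As a function of $q$, $m$ is convex, with derivative $(m+q)/(2pq)$. At $p_*$ this derivative is less than $4$, so $m(p)\ge1-4\delta$. Thus $m_1(p,k)>1$, and $p<p_c(k)$. ∎

For the upper bounds we return to discrete time. For a function $V$ of the state, let $\Delta V$ be the sum, over all slots, of the expected change in $V$ given that the slot is chosen. The expected change in one step is $\Delta V$ divided by the number of slots.

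Let $p\in(p_*,1)$, and write $m=m(p)<1$ and $\eta=q(1-m)>0$. For $N\ge1$ define
$$
g(N)=\sum_{i\ge1}\frac{q^i}{N+2i-2}\prod_{l=1}^{i-1}\frac{N+2l-1}{N+2l-2}.
$$
Each coefficient is decreasing in $N$ and is at most $1/N$. Comparing coefficients gives
$$
g(1)=m,\qquad Ng(N)=q+q(N+1)g(N+2),\qquad g(N)\le\frac q{pN}. \tag{3}
$$
For an active node $v$, let $N_v$ be the number of slots in its subtree, including its own. Put
$$
\Phi=\sum_{v\text{ active}}d_v\,g(N_v).
$$
In sums over slots, $j$ denotes the depth of the slot.

**Lemma 8.2.** *In every state,*
$$
\Delta\Phi\le-\sum_{\text{slots}}\eta+\sum_{\text{hidden slots}}\Big(1+\frac{q(j+1)}2\Big).
$$

*Proof.* Fix an active node $v$, and write $d=d_v$ and $N=N_v$. Let $H$ be the number of hidden slots in its subtree. Let $h=1$ if its own slots are hidden, and $h=0$ otherwise.

The term of $v$ changes only when a slot in its subtree is chosen. An active node is then added with probability $q$ if the slot is visible, and with probability $1$ if it is hidden. Otherwise $v$ is retracted. By (3), the contribution of this term to $\Delta\Phi$ is
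$$
-Nd\,g(N)+(qN+pH)\,d\,g(N+2)+(q+ph)\,d\,g(N+2)=-qd+p(H+h)\,d\,g(N+2).
$$
New children of $v$ contribute a further $(q+ph)\,d\,m$. Summing over $v$ gives
$$
\Delta\Phi=-\sum_{\text{slots}}\eta+p\sum_{\text{hidden slots}}\Big(m+g(N_u+2)+\sum_{v}d_v\,g(N_v+2)\Big).
$$
Here $u$ is the node of the hidden slot, and $v$ runs over the $j+1$ nodes on the path from $u$ to the root of its component.

Since $N_v\ge2d_v-1$, (3) gives $p\,d_v\,g(N_v+2)\le q/2$. Also $pm+p\,g(N_u+2)\le p+q/3\le1$. ∎

For finite $k$, put $\kappa=2p(k-2+2^{1-k})-3$. Call $(F_0,\ldots,F_{k-1})$ a *certificate* for $(p,k)$ if

- **(C1)** $0\le F_0\le\cdots\le F_{k-1}$, and $F_j\le2^{j-k+1}F_{k-1}$ for each $j$;
- **(C2)** $q(F_j+F_{j+1})-p\big((2j+1)F_j-2\sum_{i<j}F_i\big)<\eta$ for $0\le j\le k-2$;
- **(C3)** $\kappa F_{k-1}\ge1+qk/2$.

Extend a certificate by $F_j=2^{j-k+1}F_{k-1}$ for $j\ge k$, and put
$$
\Psi=\sum_{\text{slots}}F_j,\qquad V=\Phi+\Psi.
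$$
The choice $F_j=2^j$ would make $\Psi$ the exponential potential of [4].

**Lemma 8.3.** *Given a certificate, there is $\delta>0$ such that in every state*
$$
\Delta V\le-\delta\sum_{\text{slots}}2^j. \tag{4}
$$
*Consequently the error is eliminated.*

*Proof.* We split $\Delta\Psi$ among the existing slots, charging new slots to the slot that creates them. Consider a slot at depth $j$.

- An active node added through it creates two slots, of total weight $F_j+F_{j+1}$.
- If it is visible, a check through it removes it.
- For $1\le l\le\min(j,k-1)$, its ancestor at depth $l-1$ has at least two slots, and these are visible. A check through one of them moves our slot to depth $j-l$.

No other event increases its weight.

For a visible slot, the contribution to $\Delta\Psi$ is therefore at most the left side of (C2). For a hidden slot, (C1) bounds it by
$$
3F_j-2p\sum_{l=1}^{k-1}(F_j-F_{j-l})\le F_j\Big(3-2p\sum_{l=1}^{k-1}(1-2^{-l})\Big)=-\kappa F_j.
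$$

Now add Lemma 8.2. By (C2), each of the finitely many visible depths gives a strictly negative total. By (C3), a hidden slot at depth $j=k-1+i$ gives at most
$$
-\eta+1+\frac{q(k+i)}2-2^i\Big(1+\frac{qk}2\Big)\le-\eta-\frac{2^i-1}2.
$$
This proves (4).

Until the process stops, the non-negative quantity $V$ thus falls by at least $\delta$ per step in conditional mean. So the expected number of steps is finite. ∎

*Proof of Proposition 5.2.* The table gives certificates. The values of $\eta$ come from (1), and $L$ is the largest left side of (C2). Condition (C1) is immediate, and the remaining columns verify (C2) and (C3).

| $k$ | $p$ | $(F_0,\ldots,F_{k-1})$ | $L\le$ | $\eta\geq$ | $\kappa F_{k-1}\ge$ | $1+qk/2$ |
|---|---|---|---|---|---|---|
| 4 | 0.72 | (2, 3, 6, 27) | −0.04 | 0.18 | 1.62 | 1.56 |
| 5 | 0.52 | (0, 0.25, 0.8, 3, 12) | 0.12 | 0.127 | 2.22 | 2.2 |
| 6 | 0.44 | (0, 0.045, 0.1, 0.26, 0.95, 5) | 0.0252 | 0.0258 | 2.73 | 2.68 |
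| 7 | 0.427 | (0, 0.005, 0.011, 0.027, 0.09, 0.44, 2.5) | 0.00287 | 0.00304 | 3.20 | 3.0055 |
| 8 | 0.4255 | $10^{-4}\times$(0, 4.8, 10, 24, 80, 390, 2500, 16000) | 0.000276 | 0.000287 | 3.38 | 3.298 |

Apply Lemma 8.3. ∎

*Proof of the upper bound in Theorem 5.1.* The bound is trivial for $k\le3$, and follows from Proposition 5.2 for $4\le k\le7$. Let $k\ge8$, $t=1/(k-2)!$ and $p\in[p_*+t,1)$. We construct a certificate.

By (1), $m/q$ is increasing in $q$. So $m\le q/(1-p_*)$, and hence $1-m>p-p_*\ge t$. Put
$$
G_0=0,\qquad G_1=1,\qquad G_j=2(j-1)!\quad(j\ge2),
$$
and let $F_j=tG_j$ for $j\le k-1$. Since $G_{j+1}\ge2G_j$, (C1) holds.

As $qt<\eta$, (C2) follows if
$$
G_j+G_{j+1}-r\Big((2j+1)G_j-2\sum_{i<j}G_i\Big)\le1,\qquad\text{where } r=p/q>0.74.
$$
For $j=0,1,2$ the left side equals $1$, $3-3r$ and $6-8r$ respectively, each at most $1$. For $j\ge3$ we have $\sum_{i<j}G_i\le\frac34G_j$ by induction. The left side is then at most $\big(j+1-r(2j-\frac12)\big)G_j\le0$.

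Finally $F_{k-1}=2$, and for $k\ge8$
$$
2\kappa\ge1.7k-9.4\ge1+0.29k\ge1+qk/2,
$$
which is (C3). Apply Lemma 8.3. ∎

For $k=3$ we have $\kappa<0$ even at $p=1$, so no certificate exists. Instead we average over the hidden part of the forest.

Let $k=3$. The *outline* of a state is the forest of active nodes of depth at most $2$, with each node of depth $2$ labelled by the size of its subtree. A *PA tree* of size $n$ is the free tree stopped at $n$ nodes.

**Lemma 8.4.** *Given the outlines up to any fixed step, the subtrees of the nodes of depth $2$ are independent PA trees of the stated sizes.*

*Proof.* Regard the slots of a node as the gaps around its children, so that trees are plane trees [6]. There are $(2n-3)!!$ equally likely histories of a PA tree of size $n$. Of these, $n!/\prod_v|T_v|$ produce a given plane tree $T$, where $T_v$ is the subtree of $v$. This product form gives a splitting property: conditionally on the top levels and on the sizes of the subtrees rooted at the last of those levels, these subtrees are independent PA trees.

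Now use induction on steps. A step at a hidden slot selects a subtree with probability depending only on the outline, and performs a preferential attachment step in it. A birth at a visible slot creates at most a subtree of size one. A successful check raises some subtrees by one or two levels. The new outline then reveals exactly their top levels and the sizes below, and the splitting property applies. ∎

*Proof of Theorem 5.3.* Let $p=12/13$. The *neck* of a slot of depth at least $2$ is its pair of ancestors at depths $0$ and $1$. The neck is *narrow* if each of these has exactly one child. Give a slot of depth $j$ the weight
$$
\begin{cases}
1/8,& j=0;\\
1/2,& j=1;\\
\alpha2^j,& j\ge2,
\end{cases}
$$
where $\alpha=7/4$ if its neck is narrow and $\alpha=1$ otherwise. Let $W$ be the total weight. We show that $\Delta W$ has non-positive conditional mean given the outlines so far, splitting it among slots as in Lemma 8.3.

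A slot of depth $0$ contributes at most $\frac58q-\frac18p<0$. A slot of depth $1$ contributes at most $\frac{15}2q-\frac12p-2p\cdot\frac38<0$.

Next fix a node $w$ of depth $2$, with neck $(x_0,x_1)$ and subtree size $n$. Let $X$ be the sum of $2^i$ over the slots of its subtree, where $i$ is the depth measured from $w$. Put
$$
X'=(X-d_w)\,1_{\{w\text{ has exactly one child}\}},\qquad f=\mathbb E[X].
$$
By Lemma 8.4, expectations here refer to a PA tree of size $n$. We claim that
$$
\mathbb E[X']\le\mathbb E[d_w]. \tag{5}
$$
For $n=1$ the left side is zero, and for $n=2$ both sides equal $2$. For $n\geq 2$, passing from $n$ to $n+1$ multiplies both sides by $2n/(2n-1)$. For $X'$ this holds because choosing either slot of $w$ sets it to zero, while choosing any other slot adds three times that slot's term. This proves (5).

The slots in the subtree of $w$ have total weight $4\alpha X$. If a check retracts $x_0$ but not $x_1$, their weight becomes at most
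$$
\tfrac12d_w+2(X-d_w)+\tfrac32X',
$$
since their new neck can be narrow only if $w$ has one child. If a check retracts both $x_0$ and $x_1$, their weight becomes at most
$$
\tfrac18d_w+(X-d_w)+\tfrac34X'.
$$
By (5), these quantities have means at most $2f$ and $f$ respectively.

Let $a$ and $b$ count the slots whose checks are of the first and second kinds. Thus $a$ counts the slots of $x_0$ and of the siblings of $x_1$, and $b=d_{x_1}$. Births inside the subtree of $w$ contribute $12\alpha f$ in mean. Births elsewhere cannot make its neck narrow.

Suppose that the neck is not narrow. Then $a,b\ge2$, and either $a\ge4$ or $b\ge3$. The mean contribution of the subtree is at most
$$
\big(12-p(2a+3b)\big)f\le(12-13p)f=0.
$$

Suppose that the neck is narrow. Then $a=b=2$, and a birth at any of these four slots lowers the weight from $7X$ to $4X$. The mean contribution is at most
$$
(21-2p\cdot5-2p\cdot6-4q\cdot3)f=(9-10p)f<0.
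$$

The number of slots is determined by the outline, so $\mathbb E[W]$ does not increase from step to step. The number of active nodes is at most $8W$, so by Fatou's lemma its lower limit is almost surely finite. From any state with at most $M$ active nodes, the process stops within $M$ steps with probability at least $(p/(2M))^M$, through repeated checks at component roots. Hence it stops almost surely. ∎

### Proofs for Section 6

No check from the subtree of a faulty node passes above that node. So this subtree, observed at the steps that add to it, is a copy of the general process started from one faulty node. While it has an active node it keeps being chosen, by the conditional Borel–Cantelli lemma, because there are at most $2t+1$ slots after $t$ steps. Active faulty nodes appear with positive probability, and there are countably many. It therefore suffices to decide whether the process started from one faulty node stops almost surely.

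*Proof of Theorem 6.1, part 1.* Whenever a new node is faulty, performs a check, or has a tainted parent, declare it and all its ancestors *tainted*. Untainted nodes are active and have only untainted children. Observed at the steps that choose them, they form the single-error process with $k=\infty$ and checking probability $1-(1-\varepsilon)(1-p)<p_*$. By Theorem 4.1, with positive probability they never disappear. ∎

*Proof of Theorem 6.1, part 2.* Cut the active forest at every edge joining a faulty node to its parent. Call the resulting trees *clusters*, and measure depth within clusters. A non-faulty child of an active node is active. So each active node has the slots it would have in its cluster alone, which we call *permanent*, together with one *temporary* slot for each active faulty child. A successful check by a non-faulty new node retracts the path to the root of its cluster.

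Take the certificate for $(p,k_0)$ from the proof of Theorem 5.1. Compute $V$ on the forest of clusters, using permanent slots only.

Checks by non-faulty new nodes through slots of depth at most $k_0-2$ succeed, and deeper ones may also succeed. The value of $V$ after retracting the path to a node $u$ is at most its value after adding an active child to $u$. Indeed, the terms of $\Phi$ for existing nodes off the path are the same in both cases, and retraction does not increase depths. So (4) still bounds the total contribution of permanent slots, conditionally on the new node being non-faulty.

Since $g$ is decreasing, a step through any slot of depth $j$ raises $\Phi$ by at most $2m$. It therefore raises $V$ by at most $C2^j$, for a constant $C=C(p,k_0)$. Put
$$
B=2C/p,\qquad \Xi=B\sum_{\text{temporary slots}}2^j.
$$

The quantity $\Xi$ increases only when a faulty node is added. A temporary slot disappears if a permanent slot of the corresponding faulty child is chosen and the new node is non-faulty and performs a check. Therefore
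$$
\Delta(V+\Xi)\le\sum_{\text{permanent}}2^j\big(\varepsilon(C+B)-(1-\varepsilon)\delta\big)+\sum_{\text{temporary}}2^j\big(C+\varepsilon B-(1-\varepsilon)pB\big).
$$
At $\varepsilon=0$ the two brackets equal $-\delta$ and $-C$. Both are negative for all small $\varepsilon$, and neither depends on $k\ge k_0$. As in Lemma 8.3, the expected number of steps is finite. ∎

## Appendix A. General attachment rules

Following [5], let an active node with $i$ active children be chosen with probability proportional to $a(i)$. Assume that $0<a(i)\le C(i+1)$ for some constant $C$.

Give such a node birth rate $a(i)$ in the free tree, which is again non-explosive. The proofs of Lemma 8.1, Theorem 3.1 and Corollary 3.2 then go through for the single-error model, with $2pq/3$ replaced by another positive number. So do the identity $m_n=m_1^n$ and formula (2) for $k=\infty$.

Hence $p_c(\infty)$ is the unique solution in $(0,1)$ of
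$$
\sum_{n\ge1}(1-p)^n\pi_n=1,
$$
where $\pi_n$ is the probability that the $n$th node added to the unchecked tree attaches to the root. For uniform attachment $\pi_n=1/n$, and $p_c(\infty)=1/e$.
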